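\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\ExCoh}{\mathsf{ExCoh}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
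\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\RInd}{RInd}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cone}{cone}

\title[Parabolic exotic t-structures]{Parabolic exotic t-structures in every characteristic and for every slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar, Cooney and Riche proved that the standard and costandard objects of the exotic t-structure on $T^*(G/P)$ lie in its heart, provided the characteristic is very good and the derived subgroup of $G$ is simply connected. We prove this for every split reductive group over every field, and show moreover that the costandard objects are coherent sheaves. The result holds for a family of t-structures depending on a real slope, and for the analogue of $T^*(G/P)$ attached to any $G$-module with at most one nonzero weight on each root ray, equal to the root or to half of it, and no other nonzero weights. The proof uses only coherent sheaves. We also show that the statement fails when a root ray carries two weights, and that it fails for some homogeneous subbundles of $T^*(G/B)$.
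\end{abstract}

\maketitle

\section{Introduction}

\subsection{The exotic t-structure}

Let $G$ be a split connected reductive group over a field $\bk$, with a Borel subgroup $B$ and a parabolic subgroup $P\supset B$. Bezrukavnikov~\cite{Be1} obtained the exotic t-structure on $\Db\Coh^{G\times\Gm}(T^*(G/B))$ by mutating the exceptional set of line bundles, and Achar and Riche~\cite{AR} constructed a similar exceptional set on $T^*(G/P)$. An exceptional set always gives a t-structure, but its members (the costandard objects) and those of the dual set (the standard objects) need not lie in the heart. When they do, the heart is a highest weight category.

For $P=B$ this property was proved in~\cite{ARd} under a condition on the characteristic, and by Mautner and Riche~\cite{MR} in all characteristics. Both papers also show, under restrictions on the characteristic, that the costandard objects are coherent sheaves. For general $P$, membership in the heart is the main theorem of Achar, Cooney and Riche~\cite{ACR}. They assume that the characteristic is very good and that the derived subgroup is simply connected, and their proof passes through the affine Grassmannian of the dual group and Koszul duality. The later work on these categories known to us assumes that the characteristic is pretty good~\cite{AH} or zero or large~\cite{BL}.

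\subsection{The main result}

Theorem~\ref{thm:main} strengthens the theorem of~\cite{ACR} in four ways.
\begin{enumerate}
\item There is no hypothesis on $\bk$ or on the root datum of $G$.
\item The costandard objects, and the duals of the standard objects, are shown to be coherent sheaves. Membership in the heart follows at once.
\item Weights may be ordered by their distance from a center depending on an arbitrary real character $\xi$ of $P$, the \emph{slope}. The t-structure of~\cite{ACR} corresponds to one value of $\xi$.
\item The coadjoint representation may be replaced by any $G$-module of \emph{root type} (see \S\ref{ss:notation}). This covers $T^*(G/P)$ and $G\times^P\mathfrak n_P$, which can differ in small characteristic. It also covers the analogous bundles for the short root representation and for Kato's exotic nilpotent cone~\cite{Ka}.
\end{enumerate}

The proof moves the center along a line and follows the resulting mutations. Several ingredients have earlier sources. Ordering weights by length goes back to van der Kallen~\cite{vdK}, whose highest weight structure on the category of $B$-modules is the case of the zero module with $P=B$ and $\xi=0$. Families of t-structures indexed by alcoves appear in~\cite{Be2,BM}, and subcategories defined by moving convex sets of weights in~\cite{SV,HS}. Our reflection functors specialize to the braid group generators of~\cite{Be1,BR} and to variants of the Demazure functors, although we need no braid relations. The induction along a line resembles the alcove path model of~\cite{LP}.

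\subsection{Applications and counterexamples}

We deduce that every equivariant vector bundle lies in each of the hearts, that tilting objects are vector bundles, and that costandard objects have flat models over $\Z$. (For integral exotic sheaves on $T^*(G/B)$ at pretty good primes, see~\cite{AHR}.) We do not address the equivalences with constructible sheaves obtained in~\cite{ACR}.

We then test the hypothesis on the module. In characteristic $0$, among modules whose weights are proportional to roots, the theorem holds exactly for those of root type (Proposition~\ref{prop:converse}). Since it holds for both $G/B$ and $T^*(G/B)$, one might also expect it for every homogeneous subbundle of $T^*(G/B)$. This is false (Proposition~\ref{prop:ideal}).

\subsection{Contents}

Section~\ref{sec:statement} sets up the exceptional sets and states the theorem. Section~\ref{sec:functors} constructs the functors used in its proof, which occupies Section~\ref{sec:proof}. Section~\ref{sec:appl} contains the comparison with~\cite{ACR}, the applications and the counterexamples.

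\section{Statement of the main result}\label{sec:statement}

\subsection{Notation}\label{ss:notation}

Fix a split maximal torus $T\subset B$, with character lattice $\bX$ and Weyl group $W$. The roots of $B$ are the negative ones, and $S$ is the set of simple roots. Fix a $W$-invariant inner product on $\bX_\R=\bX\otimes\R$.

For $I\subset S$, let $P_I\supset B$ and $W_I$ be the corresponding parabolic subgroups, $w_0^I$ the longest element of $W_I$, and $\rho_I$ half the sum of the positive roots in $\R I$. A vector is \emph{$I$-dominant} if it pairs nonnegatively with $I$, and $\bX_I^+$ is the set of $I$-dominant weights. We write $y\preceq_I z$ if $z-y\in\R_{\ge0}I$, and $\preceq$ for $\preceq_S$. Intervals in $(\bX,\preceq)$ are finite. Choose $\omega_I\in\bX_\R$ orthogonal to $I$ with $(\omega_I,\alpha)>0$ for $\alpha\in S\smallsetminus I$.

We say that a finite-dimensional $G$-module $M$ is of \emph{root type} if each nonzero weight of $M$ is a root or half a root, and
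\[
\dim M_\alpha+\dim M_{\alpha/2}\le1\qquad\text{for every root }\alpha .
\]
Fix such a module, and let $\Psi$ be the set of its weights $\gamma\succ0$. By $W$-invariance, the nonzero weights of $M$ are the elements of $\pm\Psi$. Put
\[
\Psi_I=\Psi\cap\R I,\qquad m_I=\#\Psi_I,\qquad \delta_I=\frac12\sum_{\gamma\in\Psi_I}\gamma,\qquad V_I=\bigoplus_{\gamma\in\Psi\smallsetminus\Psi_I}M_{-\gamma}.
\]
For $\alpha\in S$, let $c_\alpha\alpha$ be the element of $\Psi$ proportional to $\alpha$, with $c_\alpha=0$ if there is none. If $\alpha\in I$, then $s_\alpha$ permutes the other elements of $\Psi_I$, so $\langle\delta_I,\alpha^\vee\rangle=c_\alpha\in\{0,\frac12,1\}$. Thus $\delta_I$ and $\rho_I-\delta_I$ are $I$-dominant. Also $w_0^I\delta_I=-\delta_I$.

The space $V_I$ is the sum of the weight spaces on which $(\,\cdot\,,\omega_I)$ is negative, so it is $P_I$-stable. We study the vector bundle $Y_I=G\times^{P_I}V_I$. For $M=\fg^*$, $\fg$ and $0$ it is $T^*(G/P_I)$, $G\times^{P_I}\mathfrak n_I$ and $G/P_I$ respectively. The Weyl module whose highest weight is the highest short root is also of root type. So is the $\mathrm{Sp}_{2n}$-module $\bk^{2n}\oplus\Lambda^2\bk^{2n}$, for which $Y_\varnothing$ is Kato's resolution.

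Let $z\in\Gm$ act on $V_I$ by $z^{-2}$, and set
\[
\cD_I=\Db\Coh^{G\times\Gm}(Y_I)=\Db\Coh^{P_I\times\Gm}(V_I).
\]
We use the second description. We regard $\cD_I$ with its usual enhancement, so that cones of adjunction morphisms are functors. Let $\bD=R\mathcal{H}om(-,\cO)$. The \emph{twist} $\langle n\rangle$ is the tensor product with the $n$-th power of the tautological character of $\Gm$. We put
\[
\Hom^i(\cF,\cG)=\bigoplus_{n\in\Z}\Hom(\cF,\cG\langle n\rangle[i]).
\]
Generated subcategories are understood to be triangulated and closed under twists. An object is \emph{built from} given objects if it is an iterated extension of twists of them; no cohomological shifts are implied. An isomorphism \emph{modulo} a subcategory is one in the Verdier quotient.

\subsection{Graded exceptional sets}\label{ss:exc}

For $\lambda\in\bX_I^+$ let $\cV(\lambda)=\cO_{V_I}\otimes\Ind_B^{P_I}\bk_\lambda$. When $I=\varnothing$ we write $\cO(\lambda)$.

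\begin{lem}\label{lem:exc}
The objects $\cV(\lambda)$ generate $\cD_I$. The space $\Hom^\bullet(\cV(\mu),\cV(\lambda))$ is finite-dimensional, vanishes unless $\mu\succeq\lambda$, and is spanned by the identity if $\mu=\lambda$.
\end{lem}

\begin{proof}
By the syzygy theorem, an equivariant sheaf has a finite resolution by equivariant graded free $\bk[V_I]$-modules. Filtering these by the degrees of their generators gives subquotients $\cO\otimes N$, with $N$ a $P_I\times\Gm$-module. This proves generation. By Kempf's theorem the space in question is $\Ext_B^\bullet(\Ind_B^{P_I}\bk_\mu,\bk[V_I]\otimes\bk_\lambda)$. Now $\Ext^\bullet_B(\bk_\kappa,\bk_\nu)$ is finite-dimensional, vanishes unless $\kappa\succeq\nu$, and equals $\bk$ if $\kappa=\nu$ \cite[II.4.10]{Ja}. The claims follow because the weights of $V_I^*$ are $\succ0$.
\end{proof}

For a finite set $\Sigma\subset\bX_I^+$, the $\cV(\nu)$ with $\nu\in\Sigma$ therefore generate an admissible subcategory $\cC_\Sigma$. Let $\pr_\Sigma$ be the projection onto its right orthogonal $\cC_\Sigma^\perp$. For $\lambda\notin\Sigma$ put $\nabla_\Sigma(\lambda)=\pr_\Sigma\cV(\lambda)$. This is the unique object of $\cC_\Sigma^\perp$ isomorphic to $\cV(\lambda)$ modulo $\cC_\Sigma$.

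\begin{lem}\label{lem:local}
\begin{enumerate}
\item The object $\nabla_\Sigma(\lambda)$ depends only on $\lambda$ and $\{\nu\in\Sigma:\nu\succ\lambda\}$. The space $\Hom^\bullet(\cV(\kappa),\nabla_\Sigma(\lambda))$ vanishes unless $\kappa\succeq\lambda$, and is $\bk$ in degree $0$ if $\kappa=\lambda$.
\item This space depends on $\Sigma$ only through $\{\nu\in\Sigma:\lambda\prec\nu\preceq\kappa\}$.
\item If $\mu\notin\Sigma\cup\{\lambda\}$ and $H=\Hom^\bullet(\cV(\mu),\nabla_\Sigma(\lambda))$, there is a distinguished triangle
\[
H\otimes\nabla_\Sigma(\mu)\to\nabla_\Sigma(\lambda)\to\nabla_{\Sigma\cup\{\mu\}}(\lambda)\xrightarrow{[1]},
\]
where $H^i$ contributes twists of $\nabla_\Sigma(\mu)[-i]$ to the first term.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Sigma'=\{\nu\in\Sigma:\nu\succ\lambda\}$. By Lemma~\ref{lem:exc}, $\nabla_{\Sigma'}(\lambda)$ has the stated $\Hom$-spaces. In particular it lies in $\cC_\Sigma^\perp$, so it is $\nabla_\Sigma(\lambda)$.

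(2) Let $\Sigma_1=\{\nu\in\Sigma:\nu\preceq\kappa\}$ and $\Sigma_2=\Sigma\smallsetminus\Sigma_1$. Then $\Hom^\bullet(\cV(\nu),\cC_{\Sigma_2})=0$ for every $\nu\preceq\kappa$. The cone of $\nabla_{\Sigma_1}(\lambda)\to\nabla_\Sigma(\lambda)$ lies in $\cC_\Sigma\cap\cC_{\Sigma_1}^\perp=\cC_{\Sigma_2}$. So we may replace $\Sigma$ by $\Sigma_1$ and apply~(1).

(3) We have $H=\Hom^\bullet(\nabla_\Sigma(\mu),\nabla_\Sigma(\lambda))$. By (1), the cone of the evaluation map lies in $\cC_{\Sigma\cup\{\mu\}}^\perp$, and it is isomorphic to $\cV(\lambda)$ modulo $\cC_{\Sigma\cup\{\mu\}}$.
\end{proof}

A \emph{slope} is a $W_I$-invariant vector $\xi\in\bX_\R$. Put $d_\xi(\lambda)=|\lambda+\delta_I-\xi|$. Let $\cC_I(\xi,r)$ and $\overline\cC_I(\xi,r)$ be generated by the $\cV(\nu)$ with $d_\xi(\nu)<r$ and $d_\xi(\nu)\le r$ respectively. The \emph{costandard objects} of slope $\xi$ are
\[
\nabla_I^\xi(\lambda)=\nabla_{\Sigma(\xi,\lambda)}(\lambda),\qquad\text{where }\Sigma(\xi,\lambda)=\{\nu\in\bX_I^+:d_\xi(\nu)<d_\xi(\lambda)\}.
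\]
We drop the subscript $I$ when $I=\varnothing$.

For $z-y\in\R I$ we have $|z-\xi|^2-|y-\xi|^2=|z-y|^2+2(z-y,y)$. Hence
\begin{equation}\label{eq:norm}
|y-\xi|<|z-\xi|\qquad\text{if $y$ is $I$-dominant and }y\prec_Iz.
\end{equation}
This has two consequences for $\lambda,\mu\in\bX_I^+$. First, if the weights of a $P_I$-module $N$ are $\preceq_I\lambda$ and $\dim N_\lambda=1$, then
\begin{equation}\label{eq:top}
\cO\otimes N\cong\cV(\lambda)\quad\text{modulo }\cC_I(\xi,d_\xi(\lambda)).
\end{equation}
Second,
\begin{equation}\label{eq:ties}
(\mu-\lambda,\omega_I)>0\qquad\text{if $\mu\succ\lambda$ and }d_\xi(\mu)=d_\xi(\lambda).
\end{equation}

Define a total order $\le_\xi$ on $\bX_I^+$ by comparing first $d_\xi$, then $(\,\cdot\,,\omega_I)$, and breaking the remaining ties arbitrarily. Each element has finitely many predecessors. By \eqref{eq:ties} and Lemma~\ref{lem:local}(1), $\Hom^\bullet(\cV(\mu),\nabla_I^\xi(\lambda))=0$ for $\mu<_\xi\lambda$. So the costandard objects form a graded exceptional set generating $\cD_I$.

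The \emph{standard objects} $\Delta_I^\xi(\lambda)$ are the members of the dual set \cite[Proposition~3]{Be1}. That is, $\Delta_I^\xi(\lambda)$ is left orthogonal to the $\cV(\mu)$ with $\mu<_\xi\lambda$, and is isomorphic to $\cV(\lambda)$ modulo the subcategory they generate. It is also characterized by $\Hom^\bullet(\Delta_I^\xi(\lambda),\nabla_I^\xi(\mu))$ being $\bk$ for $\mu=\lambda$ and zero otherwise \cite[\S2.3]{MR}. It is thus independent of the way ties are broken.

\subsection{The t-structure of slope $\xi$}

By \cite[Proposition~4]{Be1}, there is a bounded t-structure on $\cD_I$ with
\begin{equation}\label{eq:tstr}
\begin{aligned}
{}^\xi\cD_I^{\le0}&=\{\cF:\Hom^{<0}(\cF,\nabla_I^\xi(\lambda))=0\text{ for all }\lambda\},\\
{}^\xi\cD_I^{\ge0}&=\{\cF:\Hom^{<0}(\Delta_I^\xi(\lambda),\cF)=0\text{ for all }\lambda\}.
\end{aligned}
\end{equation}
The first subcategory contains the standard objects and the second the costandard ones. We denote the heart by $\ExCoh^\xi(Y_I)$.

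\begin{thm}\label{thm:main}
Let $G$ be a split connected reductive group over any field, and let $M$ be a $G$-module of root type. For all $I\subset S$, all slopes $\xi$ and all $\lambda\in\bX_I^+$:
\begin{enumerate}
\item the complexes $\nabla_I^\xi(\lambda)$ and $\bD\Delta_I^\xi(\lambda)$ are coherent sheaves placed in degree $0$;
\item the objects $\Delta_I^\xi(\lambda)$ and $\nabla_I^\xi(\lambda)$ lie in $\ExCoh^\xi(Y_I)$.
\end{enumerate}
\end{thm}

The formal argument of \cite[\S3.5]{MR} turns (2) into the following statement.

\begin{cor}
The heart $\ExCoh^\xi(Y_I)$ is a graded highest weight category for the order $\le_\xi$, whose standard and costandard objects are the twists of the $\Delta_I^\xi(\lambda)$ and $\nabla_I^\xi(\lambda)$.
\end{cor}

\subsection{Strategy of proof}

Suppose first that $I=\varnothing$. As $\xi$ moves along a generic line, $\nabla^\xi(\lambda)$ changes by the triangles of Lemma~\ref{lem:local}(3). The main point is that the space $H$ always lies in degrees $0$ and $1$ (Proposition~\ref{prop:wall}). Reflection functors reduce this to the case where $\mu-\lambda$ is proportional to a simple root, where a Koszul complex computes $H$. Moving $\xi$ in the antidominant direction then shows that $\nabla^\xi(\lambda)$ has no cohomology sheaves in positive degrees. Moving it in the dominant direction shows that it has none in negative degrees. The parabolic case follows by applying a translation functor and using the case $I=\varnothing$ for two nearby slopes.

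\section{Translation functors and reflection functors}\label{sec:functors}

\subsection{Translation functors}

Let $\sE_I:\cD_I\to\cD_\varnothing$ be restriction from $P_I$ to $B$, followed by direct image along $V_I\hookrightarrow V_\varnothing$. It is exact and faithful on coherent sheaves. The object $\sE_I(\cO\otimes N)$ is represented by the Koszul complex
\begin{equation}\label{eq:koszul}
\cO_{V_\varnothing}\otimes N\otimes\Lambda^\bullet(V_\varnothing/V_I)^*,
\end{equation}
with $\Lambda^j$ in degree $-j$. The weights of $(V_\varnothing/V_I)^*$ are the elements of $\Psi_I$. Since $P_I/B$ is smooth and proper and the embedding is regular, $\sE_I$ has a left adjoint $\sL_I$ and a right adjoint $\sR_I$. Up to twist,
\begin{equation}\label{eq:adjoints}
\sL_I\cO(\nu)=\cO\otimes(\RInd_B^{P_I}\bk_{-\nu})^*,\qquad
\sR_I\cO(\nu)=\cO\otimes\RInd_B^{P_I}(\bk_{\nu-2\delta_I})[-m_I].
\end{equation}
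For $M=\fg$ these are the translation functors of \cite[\S9.2]{AR}, up to normalization.

\begin{lem}\label{lem:balls}
Let $\xi$ be a slope and $\tilde\xi=\xi+\delta_I$.
\begin{enumerate}
\item The object $\sE_I\cV(\lambda)$ is built from objects $\cO(\nu)[j]$ with $j\ge0$ and $|\nu-\tilde\xi|\le d_\xi(\lambda)$.
\item The objects $\sL_I\cO(\nu)$ and $\sR_I\cO(\nu)$ are built from objects $(\cO\otimes N)[j]$, where $N$ is a simple $P_I$-module whose highest weight $\kappa$ satisfies $d_\xi(\kappa)\le|\nu-\tilde\xi|$. For $\sL_I$ one has $j\ge0$.
\end{enumerate}
Consequently $\sE_I$ sends $\cC_I(\xi,r)$ into $\cC(\tilde\xi,r)$ and $\cC_I(\xi,r)^\perp$ into $\cC(\tilde\xi,r)^\perp$, and $\sR_I$ does the same in the opposite direction.
\end{lem}

\begin{proof}
(1) For a weight $\nu$ occurring in \eqref{eq:koszul}, the vector $\nu-\delta_I$ is the sum of a weight of $\Ind_B^{P_I}\bk_\lambda$ and a vector $\frac12\sum_{\gamma\in\Psi_I}\pm\gamma$. The set of such sums is $W_I$-stable, and its elements are $\preceq_I\lambda+\delta_I$. Apply \eqref{eq:norm} to the $I$-dominant conjugate of $\nu-\delta_I$.

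(2) Let $\kappa$ be an $I$-dominant weight of the cohomology of $\RInd_B^{P_I}\bk_\tau$, and choose $w\in W_I$ with $w(\tau+\rho_I)$ $I$-dominant. The strong linkage principle \cite[II.6.13]{Ja}, or Bott's theorem in characteristic $0$, gives $\kappa+\rho_I\preceq_Iw(\tau+\rho_I)$. Since $w(\rho_I-\delta_I)\preceq_I\rho_I-\delta_I$, we get $\kappa+\delta_I\preceq_Iw(\tau+\delta_I)$. By \eqref{eq:norm},
\[
d_\xi(\kappa)\le|\tau+\delta_I-\xi|.
\]
Taking $\tau=\nu-2\delta_I$ settles the case of $\sR_I$. For $\sL_I$, take $\tau=-\nu$ and the slope $-\xi$, and use $d_\xi(-w_0^I\kappa)=d_{-\xi}(\kappa)$.

The last assertion follows from \eqref{eq:top} and adjunction.
\end{proof}

\subsection{Reflection functors}

The next functors need not be invertible.

\begin{lem}\label{lem:refl}
Assume that the derived subgroup of $G$ is simply connected. Let $\alpha\in S$ and $\xi\in\bX_\R$, with $\langle\xi,\alpha^\vee\rangle\notin\frac12\Z$. There exist an affine reflection $\sigma$ of $\bX_\R$, with linear part $s_\alpha$ and preserving $\bX$, and a triangulated endofunctor $\Phi$ of $\cD_\varnothing$ commuting with twists and having a left adjoint $\Phi'$, with the following properties. For $\nu\in\bX$ and $r=|\nu-\xi|$, up to twist:
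\begin{enumerate}
\item modulo $\cC(\xi,r)$, the object $\Phi\cO(\sigma\nu)$ is isomorphic to $\cO(\nu)$ or to $0$, and the first case occurs whenever $(\nu-\xi,\alpha)<0$;
\item modulo $\cC(\sigma\xi,r)$, the object $\Phi'\cO(\nu)$ is isomorphic to $\cO(\sigma\nu)$ or to $0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $c=c_\alpha$, and let $m,\sE,\sL,\sR$ refer to $I=\{\alpha\}$. Thus $2\delta_I=c\alpha$, and $m$ is $0$ if $c=0$ and $1$ otherwise. Put
\[
a(y)=\langle y,\alpha^\vee\rangle-c,\qquad \sigma(y)=y-a(y)\alpha=s_\alpha(y)+c\alpha,\qquad t=a(\xi).
\]
Let $h=\frac12$ if $c=\frac12$, and $h=1$ otherwise. The statement is unaffected by translating $\xi$ by a weight, since we can conjugate the functors by the corresponding line bundle. As $\langle\bX,\alpha^\vee\rangle=\Z$, we may assume that $-1<t<0$ if $h=1$, and that $0<|t|<\frac12$ if $h=\frac12$.

On a line parallel to $\alpha$, the distances to $\xi$ and to $\sigma\xi$ are increasing functions of $|a-t|$ and $|a+t|$ respectively. Given $\kappa\in\bX$, call a point of $\kappa+\Z h\alpha$ \emph{inner} if it lies strictly between $\kappa$ and $\sigma\kappa$. At such a point $|a|\le|a(\kappa)|-2h$. Since $|t|<h$, it is strictly closer to $\xi$ than both $\kappa$ and $\sigma\kappa$, and likewise for $\sigma\xi$. So inner weights can be ignored.

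Let $n=\langle\tau,\alpha^\vee\rangle$. The complex $\RInd_B^{P_I}\bk_\tau$ has the weights $\tau,\tau-\alpha,\dots,s_\alpha\tau$ in degree $0$ if $n\ge0$. It is zero if $n=-1$, and has the weights $\tau+\alpha,\dots,s_\alpha\tau-\alpha$ in degree $1$ if $n\le-2$. By \eqref{eq:koszul} and \eqref{eq:adjoints}, the objects $\sE\sR\cO(\kappa)$ and $\sE\sL\cO(\kappa)$ are therefore filtered by shifted line bundles, with lower weights as subobjects. The subquotients which are not inner are as follows.
\[
\begin{array}{l|l|l}
 &\sE\sR\cO(\kappa)&\sE\sL\cO(\kappa)\\ \hline
a(\kappa)>0,\ c=1&\cO(\sigma\kappa)[-m],\ \cO(\kappa)&\cO(\sigma\kappa)[1],\ \cO(\kappa)[2]\\
a(\kappa)>0,\ c<1&\cO(\sigma\kappa)[-m],\ \cO(\kappa)&\text{none}\\
a(\kappa)<0,\ c=1&\cO(\kappa)[-2],\ \cO(\sigma\kappa)[-1]&\cO(\kappa),\ \cO(\sigma\kappa)[m]\\
a(\kappa)<0,\ c<1&\text{none}&\cO(\kappa),\ \cO(\sigma\kappa)[m]\\
a(\kappa)=0,\ c=1&\text{none}&\text{none}\\
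a(\kappa)=0,\ c=0&\cO(\kappa)&\cO(\kappa)
\end{array}
\]
If $a(\kappa)>0$ or $a(\kappa)=c=0$, the counit $\sE\sR\cO(\kappa)\to\cO(\kappa)$ is nonzero, because $\sR\cO(\kappa)\ne0$. By Lemma~\ref{lem:exc} it is, up to a scalar, the projection onto the top quotient. Similarly, if $a(\kappa)<0$ or $a(\kappa)=c=0$, the unit $\cO(\kappa)\to\sE\sL\cO(\kappa)$ is the inclusion of the bottom subobject.

Suppose that $t<0$. We take the adjoint pair
\[
\Phi=\cone(\sE\sR\to\id)[m-1],\qquad\Phi'=\cone(\id\to\sE\sL)[-m].
\]
For (1), let $\kappa=\sigma\nu$. If $a(\kappa)>0$, the counit cancels $\cO(\kappa)$ and leaves $\cO(\sigma\kappa)$. If $a(\kappa)<0$, then $\kappa$ is strictly closer to $\xi$ than $\sigma\kappa$, so $\cO(\kappa)$ can be ignored. What remains is $\cO(\sigma\kappa)$ if $c=1$ and $0$ otherwise. If $a(\kappa)=0$, the result is $\cO(\kappa)$ for $c=1$ and $0$ for $c=0$.

For (2), let $\kappa=\nu$. If $a(\kappa)<0$, the unit cancels $\cO(\kappa)$ and leaves $\cO(\sigma\kappa)$. If $a(\kappa)>0$, then $\kappa$ is strictly closer to $\sigma\xi$ than $\sigma\kappa$. In this case, and also if $a(\kappa)=0$, what remains is $\cO(\sigma\kappa)$ if $c=1$ and $0$ otherwise.

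Suppose that $t>0$, so that $c=\frac12$ and $a(\bX)=\frac12+\Z$. We take $\Phi=\sE\sR[1]$ and $\Phi'=\sE\sL[-1]$. If $a(\kappa)>0$, then $\kappa$ is strictly closer to $\xi$ than $\sigma\kappa$. So $\Phi\cO(\kappa)$ reduces to $\cO(\sigma\kappa)$, while $\Phi'\cO(\kappa)$ reduces to $0$. If $a(\kappa)<0$, then $\kappa$ is strictly closer to $\sigma\xi$ than $\sigma\kappa$. So $\Phi'\cO(\kappa)$ reduces to $\cO(\sigma\kappa)$, while $\Phi\cO(\kappa)$ reduces to $0$.

Finally, $(\nu-\xi,\alpha)<0$ means $a(\nu)<t$. For either sign of $t$ this forces $a(\sigma\nu)>0$, which gives the last clause of (1).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Morphisms across a wall}

In this subsection and the next, $I=\varnothing$.

\begin{lem}\label{lem:simple}
Let $\alpha\in S$, and let $\lambda,\mu\in\bX$ satisfy $\mu-\lambda\in\R_{>0}\alpha$ and $|\lambda-\xi|=|\mu-\xi|$. Let $A\subset V_\varnothing^*$ be the sum of the weight spaces with weights in $\R_{>0}\alpha$. Then for all $j\in\Z$,
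\[
\Hom^{1-j}(\cO(\mu),\nabla^\xi(\lambda))\cong\bigoplus_{n\in\Z_{\ge0}}(\Lambda^jA)_{\mu-\lambda-n\alpha}.
\]
\end{lem}

\begin{proof}
Since $\alpha$ is simple, $\Sigma=\{\nu\in\bX:\lambda\prec\nu\prec\mu\}$ is the set of lattice points of the open segment from $\lambda$ to $\mu$. It is contained in $\Sigma(\xi,\lambda)$. By Lemma~\ref{lem:local}(2) we may replace $\nabla^\xi(\lambda)$ by $\nabla_\Sigma(\lambda)$.

The subspace $A$ is $B$-stable. Let $V'\subset V_\varnothing$ be its zero locus. Let $J\subset\Ind_T^B\bk_\lambda$ be the submodule spanned by the weight spaces of weights $\preceq\mu$. Its weights are the $\lambda+n\alpha\preceq\mu$ with $n\in\Z_{\ge0}$, each with multiplicity one. Put $\cF=\cO_{V'}\otimes J$. The $B$-modules $\bk[V']\otimes J$ and $\Ind_T^B\bk_\lambda$ both contain $J$, and neither quotient has a weight $\preceq\mu$. Hence for $\nu\preceq\mu$,
\begin{equation}\label{eq:delta}
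\Hom^\bullet(\cO(\nu),\cF)\cong\Ext_B^\bullet(\bk_\nu,\Ind_T^B\bk_\lambda)=\Hom_T(\bk_\nu,\bk_\lambda).
\end{equation}

Represent $\cF$ by the Koszul complex $\cO\otimes\Lambda^\bullet A\otimes J$. The weight spaces of $\Lambda^\bullet A\otimes J$ of weights $\prec\mu$ span a subcomplex $\cF'$, and the quotient $\cF''$ involves only weights $\succeq\mu$. By Lemma~\ref{lem:exc} and \eqref{eq:delta}, both $\cF''$ and $\cF$ lie in $\cC_\Sigma^\perp$, hence so does $\cF'$. As $\cF'\cong\cO(\lambda)$ modulo $\cC_\Sigma$, we get $\cF'\cong\nabla_\Sigma(\lambda)$. Finally \eqref{eq:delta} for $\nu=\mu$ and Lemma~\ref{lem:exc} give
\[
\Hom^{1-j}(\cO(\mu),\cF')\cong\Hom^{-j}(\cO(\mu),\cF'')\cong(\Lambda^jA\otimes J)_\mu.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:wall}
Let $\lambda\ne\mu$ be weights with $|\lambda-\xi|=|\mu-\xi|$. Assume that $\langle\xi,\beta^\vee\rangle\notin\frac12\Z$ for every root $\beta$ not proportional to $\mu-\lambda$. Then $\Hom^i(\cO(\mu),\nabla^\xi(\lambda))=0$ for $i\notin\{0,1\}$.
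\end{prop}

\begin{proof}
Choose a central isogeny $\widetilde G\to G$ such that $\widetilde G$ has simply connected derived subgroup. The category $\cD_\varnothing$ for $\widetilde G$ is a direct sum indexed by the characters of the kernel, and the summand for the trivial character is the category for $G$. So passing to $\widetilde G$ does not change the space in question, and we may use Lemma~\ref{lem:refl}.

We argue by induction on the number of positive roots $\beta$ with $(\lambda-\xi,\beta)<0$. By Lemma~\ref{lem:local}(1) we may assume that $\mu\succ\lambda$. Since $2(\lambda-\xi,\mu-\lambda)=-|\mu-\lambda|^2<0$, there is $\alpha\in S$ with $(\lambda-\xi,\alpha)<0$. If $\mu-\lambda$ is proportional to $\alpha$, we conclude by Lemma~\ref{lem:simple}, since $\dim A\le1$.

Otherwise Lemma~\ref{lem:refl} applies. Let $r=|\lambda-\xi|$. The functor $\Phi$ sends $\cC(\sigma\xi,r)$ into $\cC(\xi,r)$, and $\Phi'$ sends $\cC(\xi,r)$ into $\cC(\sigma\xi,r)$. Hence $\Phi\nabla^{\sigma\xi}(\sigma\lambda)$ lies in $\cC(\xi,r)^\perp$ and is isomorphic to a twist of $\cO(\lambda)$ modulo $\cC(\xi,r)$. It is thus a twist of $\nabla^\xi(\lambda)$, and
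\[
\Hom^i(\cO(\mu),\nabla^\xi(\lambda))\cong\Hom^i(\Phi'\cO(\mu),\nabla^{\sigma\xi}(\sigma\lambda)).
\]
The right side is either $0$ or $\Hom^i(\cO(\sigma\mu),\nabla^{\sigma\xi}(\sigma\lambda))$. The triple $(\sigma\lambda,\sigma\mu,\sigma\xi)$ satisfies the hypotheses, because $\sigma\xi\in s_\alpha\xi+\bX$. The vector $\sigma\lambda-\sigma\xi=s_\alpha(\lambda-\xi)$ pairs negatively with one positive root fewer than $\lambda-\xi$, so induction applies.
\end{proof}

\subsection{Costandard objects for the Borel subgroup}

\begin{prop}\label{prop:borel}
For all $\xi\in\bX_\R$ and $\lambda\in\bX$, the complex $\nabla^\xi(\lambda)$ is a coherent sheaf.
\end{prop}

\begin{proof}
Write $\omega=\omega_\varnothing$. Consider the countable set of hyperplanes consisting of the perpendicular bisectors of pairs of weights and the hyperplanes $\langle\,\cdot\,,\beta^\vee\rangle=n/2$, for $\beta$ a root and $n\in\Z$. Call $\xi$ \emph{generic} if it lies on none of them and no point of $\xi+\R\omega$ lies on two of them. Generic points are dense.

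Given $\lambda$, we can make $\xi$ generic without changing $\Sigma(\xi,\lambda)$. Indeed, for $\nu\ne\lambda$ the function $f_\nu(\xi)=|\nu-\xi|^2-|\lambda-\xi|^2$ is affine in $\xi$ and positive at $\xi=\lambda$. Moving $\xi$ slightly towards $\lambda$ therefore preserves $\Sigma(\xi,\lambda)$ and makes all the $f_\nu$ nonzero. After this, $\Sigma(\xi,\lambda)$ is constant near $\xi$.

Let $\xi$ be generic and $\mu\succ\lambda$. Since $(\mu-\lambda,\omega)>0$, there is a number $t_\mu$ such that $\mu\in\Sigma(\xi+t\omega,\lambda)$ if and only if $t>t_\mu$. These numbers are nonzero and distinct. Put $\eta=\xi+t_\mu\omega$, and $\eta'=\eta+\varepsilon\omega$ with $\varepsilon>0$ small. The only one of our hyperplanes through $\eta$ is the bisector of $\lambda$ and $\mu$. Hence
\[
\Sigma(\eta,\mu)=\Sigma(\eta,\lambda),\qquad\Sigma(\eta',\lambda)=\Sigma(\eta,\lambda)\cup\{\mu\},
\]
and Proposition~\ref{prop:wall} applies at $\eta$. Lemma~\ref{lem:local}(3) gives a triangle
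\begin{equation}\label{eq:cross}
\cG\to\nabla^\eta(\lambda)\to\nabla^{\eta'}(\lambda)\xrightarrow{[1]},
\end{equation}
where $\cG$ is a direct sum of twists of $\nabla^\eta(\mu)$ and $\nabla^\eta(\mu)[-1]$.

\emph{Positive degrees.} We show that $\nabla^\xi(\lambda)$ has no cohomology in positive degrees, for all pairs $(\xi,\lambda)$, by induction on the size of
\[
Z(\xi,\lambda)=\{\nu\in\Sigma(\xi,\lambda):\nu\succ\lambda\}.
\]
If this set is empty, then $\nabla^\xi(\lambda)=\cO(\lambda)$. Otherwise take $\xi$ generic, and choose $\mu\in Z(\xi,\lambda)$ with $t_\mu$ maximal. Then $Z(\eta',\lambda)=Z(\xi,\lambda)$, so $\nabla^{\eta'}(\lambda)=\nabla^\xi(\lambda)$ by Lemma~\ref{lem:local}(1). Both $Z(\eta,\lambda)$ and $Z(\eta,\mu)$ are contained in $Z(\xi,\lambda)\smallsetminus\{\mu\}$. By induction $\nabla^\eta(\lambda)$ and $\cG[1]$ have no cohomology in positive degrees, and we conclude by \eqref{eq:cross}.

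\emph{Negative degrees.} Fix $\kappa\in\bX$. We show that $\Hom^{<0}(\cO(\kappa),\nabla^\xi(\lambda))=0$, for all pairs $(\xi,\lambda)$, by induction on the size of the finite set
\[
Z'(\xi,\lambda)=\{\nu\in\bX:\lambda\prec\nu\preceq\kappa\}\smallsetminus\Sigma(\xi,\lambda).
\]
If it is empty, then either $\kappa\in\Sigma(\xi,\lambda)$ or $\kappa\not\succ\lambda$. The claim then holds by definition or by Lemma~\ref{lem:local}(1). Otherwise take $\xi$ generic, and choose $\mu\in Z'(\xi,\lambda)$ with $t_\mu$ minimal. Then $Z'(\eta,\lambda)=Z'(\xi,\lambda)$, so by Lemma~\ref{lem:local}(2) we may replace $\nabla^\xi(\lambda)$ by $\nabla^\eta(\lambda)$. Both $Z'(\eta',\lambda)$ and $Z'(\eta,\mu)$ are contained in $Z'(\xi,\lambda)\smallsetminus\{\mu\}$. By induction $\Hom^{<0}(\cO(\kappa),-)$ vanishes on the outer terms of \eqref{eq:cross}, hence on the middle one.

Finally, let $i$ be the lowest degree in which $\nabla^\xi(\lambda)$ has nonzero cohomology. That cohomology module contains a $B\times\Gm$-eigenvector, say of $T$-weight $\kappa$. Then $\Hom^i(\cO(\kappa),\nabla^\xi(\lambda))\ne0$, so $i\ge0$.
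\end{proof}

\subsection{Costandard objects for a parabolic subgroup}\label{ss:parabolic}

Let $I$, $\xi$ and $\lambda\in\bX_I^+$ be arbitrary. We prove that $\nabla_I^\xi(\lambda)$ is a sheaf. Replacing $\xi$ by $\xi-\varepsilon\omega_I$ adds $2\varepsilon(\kappa-\lambda,\omega_I)$ to $d_\xi(\kappa)^2-d_\xi(\lambda)^2$. For small $\varepsilon>0$ this does not change $\{\kappa\in\Sigma(\xi,\lambda):\kappa\succ\lambda\}$, nor therefore $\nabla_I^\xi(\lambda)$. By \eqref{eq:ties}, we may thus assume that no $\kappa\succ\lambda$ in $\bX_I^+$ has $d_\xi(\kappa)=d_\xi(\lambda)$.

Put $r=d_\xi(\lambda)$, $\tilde\xi=\xi+\delta_I$ and $\cF=\sE_I\nabla_I^\xi(\lambda)$. It suffices to show that $\cF$ is a sheaf. By Lemma~\ref{lem:balls}, $\cF$ is the projection of $\sE_I\cV(\lambda)$ onto $\cC(\tilde\xi,r)^\perp$. So it is built from objects $\nabla^{\tilde\xi}(\nu)[j]$ with $j\ge0$ and $|\nu-\tilde\xi|=r$. By Proposition~\ref{prop:borel}, it has no cohomology in positive degrees.

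Let $\nu_1,\dots,\nu_n$ be the weights at distance $r$ from $\tilde\xi$. We claim that
\begin{equation}\label{eq:neg}
\Hom^{<0}(\cO(\nu_p),\cF)=\Hom^{<0}(\sL_I\cO(\nu_p),\nabla_I^\xi(\lambda))=0 .
\end{equation}
By Lemma~\ref{lem:balls}(2), it is enough to see that $\Hom^\bullet(\cO\otimes N,\nabla_I^\xi(\lambda))$ is concentrated in degree $0$ when $N$ is simple of highest weight $\kappa$ and $d_\xi(\kappa)\le r$. By \eqref{eq:top} we may replace $\cO\otimes N$ by $\cV(\kappa)$. Our assumption on $\xi$ and Lemma~\ref{lem:local}(1) then show that the space is $\bk$ if $\kappa=\lambda$ and zero otherwise.

Choose a strictly dominant $\omega\in\bX_\R$ such that the numbers $(\nu_p,\omega)$ are distinct, and number the $\nu_p$ so that these decrease. For small $\varepsilon>0$,
\[
\cG_q:=\nabla^{\tilde\xi+\varepsilon\omega}(\nu_q)=\nabla_{\Sigma\cup\{\nu_1,\dots,\nu_{q-1}\}}(\nu_q),\qquad\text{where }\Sigma=\{\nu\in\bX:|\nu-\tilde\xi|<r\}.
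\]
These objects are sheaves by Proposition~\ref{prop:borel}. They form a graded exceptional set generating $\overline\cC(\tilde\xi,r)\cap\cC(\tilde\xi,r)^\perp$, which contains $\cF$. Hence $\cF$ has a filtration with subquotients $H_q\otimes\cG_q$, for some bigraded vector spaces $H_q$.

Now $\Hom^\bullet(\cO(\nu_p),\cG_q)$ vanishes for $p<q$ by construction. It vanishes for $p>q$ since then $\nu_p\not\succeq\nu_q$, and it is $\bk$ for $p=q$. Thus $H_q\cong\Hom^\bullet(\cO(\nu_q),\cF)$, which lies in nonnegative degrees by \eqref{eq:neg}. So $\cF$ has no cohomology in negative degrees, and it is a sheaf.

\subsection{Standard objects and conclusion}

Write $\mu^*=-w_0^I\mu$. Fix $\lambda$, and let $\eta=\xi-\varepsilon\omega_I$. For small $\varepsilon>0$, the set $\Sigma(\eta,\lambda)$ consists of the $\mu$ for which the pair $(d_\xi(\mu),(\mu,\omega_I))$ is lexicographically smaller than the same pair for $\lambda$. We claim that
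\begin{equation}\label{eq:dual}
\Delta_I^\xi(\lambda)\cong\bD\nabla_I^{-\eta}(\lambda^*).
\end{equation}
Let $r=d_\eta(\lambda)$. We have $d_{-\eta}(\mu^*)=d_\eta(\mu)$, so by \eqref{eq:top} the duality $\bD$ exchanges $\cC_I(\eta,r)$ and $\cC_I(-\eta,r)$. For the same reason, the right side of \eqref{eq:dual} is isomorphic to $\cV(\lambda)$ modulo $\cC_I(\eta,r)$. If $\mu<_\xi\lambda$, then $d_\eta(\mu)\le r$, and \eqref{eq:top} gives
\[
\Hom^\bullet(\bD\nabla_I^{-\eta}(\lambda^*),\cV(\mu))\cong\Hom^\bullet(\cV(\mu^*),\nabla_I^{-\eta}(\lambda^*)).
\]
This vanishes if $d_\eta(\mu)<r$. Otherwise $(\mu-\lambda,\omega_I)=0$, so $\mu^*\not\succeq\lambda^*$ by \eqref{eq:ties}, and it vanishes by Lemma~\ref{lem:local}(1). This proves \eqref{eq:dual}.

Part (1) of Theorem~\ref{thm:main} follows from \S\ref{ss:parabolic} and \eqref{eq:dual}. There are no morphisms of negative degree between sheaves. So there are none between two costandard objects and, by duality, none between two standard objects. Part (2) now follows from \eqref{eq:tstr}. \qed

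\section{Applications and counterexamples}\label{sec:appl}

\subsection{Comparison with the theorem of Achar, Cooney and Riche}

Take $M=\fg$, so that $\delta_I=\rho_I$, and assume the hypotheses of~\cite{ACR}. That paper uses a weight $\varsigma_I$ with $\langle\varsigma_I,\alpha^\vee\rangle=1$ for $\alpha\in I$. Its costandard objects, which we denote $\nabla_I^{\mathrm{ACR}}(\lambda)$, are indexed by $\lambda\in\varsigma_I+\bX_I^+$.

\begin{prop}
For the slope $\xi=\rho_I-\varsigma_I$ we have $\nabla_I^{\mathrm{ACR}}(\lambda)\cong\nabla_I^\xi(\lambda-\varsigma_I)[-m_I]$ up to twist. Hence the t-structure of~\cite{ACR} is a shift of the t-structure of slope $\xi$.
\end{prop}

\begin{proof}
For $I=\varnothing$, the order $\le_0$ satisfies on each coset of the root lattice the conditions imposed in \cite[\S2.5]{MR}. The costandard objects do not depend on the choice of such an order \cite[\S3.1]{MR}. So $\nabla_\varnothing^{\mathrm{ACR}}(\lambda)$ is a twist of $\nabla^0(\lambda)$.

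In general $\nabla_I^{\mathrm{ACR}}(\lambda)$ is a twist of $\Pi_I(\nabla_\varnothing^{\mathrm{ACR}}(\lambda))[-m_I]$ by \cite[Proposition~9.24]{AR}, where $\Pi_I(\cF)$ is a twist of $\sR_I(\cF\otimes\cO(2\rho_I-\varsigma_I))[m_I]$. It is therefore a twist of $\sR_I\nabla^{\xi+\rho_I}(\lambda-\varsigma_I+2\rho_I)$. By \eqref{eq:adjoints} and Kempf's theorem, $\sR_I\cO(\lambda-\varsigma_I+2\rho_I)$ is a twist of $\cV(\lambda-\varsigma_I)[-m_I]$. We conclude by the last assertion of Lemma~\ref{lem:balls}.
\end{proof}

\subsection{Vector bundles and integral forms}

We return to the generality of Theorem~\ref{thm:main}.

\begin{cor}
Every $G\times\Gm$-equivariant vector bundle on $Y_I$ lies in $\ExCoh^\xi(Y_I)$, and every tilting object of $\ExCoh^\xi(Y_I)$ is a vector bundle.
\end{cor}

\begin{proof}
Since $Y_I$ is smooth, $\cF$ is a vector bundle if and only if $\cF$ and $\bD\cF$ are both sheaves. Such an object satisfies both conditions in \eqref{eq:tstr} by Theorem~\ref{thm:main}(1). A tilting object $\cF$ is built from costandard objects and also from standard objects, so $\cF$ and $\bD\cF$ are sheaves.
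\end{proof}

\begin{cor}
Let $G$ be split reductive over $\Z$, and let $M$ be a $G$-module which is free of finite rank over $\Z$ and of root type. For all $I$, $\xi$ and $\lambda$ there is a $\Z$-flat equivariant coherent sheaf on $Y_I$ whose base change to any field is $\nabla_I^\xi(\lambda)$.
\end{cor}

\begin{proof}
Over $\Z$, the $\Ext$-groups in the proof of Lemma~\ref{lem:exc} are computed by the $T$-invariant part of the normalized Hochschild complex of the unipotent radical of $B$. This is a bounded complex of free abelian groups of finite rank, and it commutes with base change. Over a field, $\nabla_\Sigma(\lambda)$ is obtained from $\cF=\cV(\lambda)$ by repeatedly replacing $\cF$ with the cone of $R\Hom(\cV(\mu),\cF)\otimes\cV(\mu)\to\cF$, where $\mu$ runs through $\Sigma$ in an increasing order refining $\preceq$. The same cones over $\Z$ give a complex whose derived base change to each field is $\nabla_I^\xi(\lambda)$. Each of its $\Gm$-weight components, as a complex on $V_I$, is a perfect complex of abelian groups. By Theorem~\ref{thm:main}(1), the reduction of such a component modulo every prime lies in degree $0$. Hence it is a free abelian group in degree~$0$.
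\end{proof}

\subsection{The hypothesis on the module}

For $I=\varnothing$, the constructions of Section~\ref{sec:statement} and Lemmas~\ref{lem:exc}, \ref{lem:local} and~\ref{lem:simple} use only that $V=V_\varnothing$ is a finite-dimensional $B$-module with weights $\prec0$. So for any such $V$ we can ask whether the costandard objects on $G\times^BV$ lie in the heart.

\begin{prop}\label{prop:converse}
Assume that $\bk$ has characteristic $0$. Let $M$ be a finite-dimensional $G$-module whose weights are proportional to roots, and let $V$ be the sum of its weight spaces of weights $\prec0$. The costandard objects on $G\times^BV$ lie in the heart for every slope if and only if $M$ is of root type.
\end{prop}

\begin{proof}
One implication is Theorem~\ref{thm:main}. Suppose that $M$ is not of root type. If $c\alpha$ is a weight of $M$, then $2c\in\Z$, and for $c>1$ the vector $(c-1)\alpha$ is a weight too. So the weights on some ray $\R_{>0}\alpha$ have total multiplicity at least $2$. By $W$-invariance we may take $\alpha$ simple. With $A$ as in Lemma~\ref{lem:simple}, let $\mu$ be a weight of $\Lambda^2A$, and let $\xi=\mu/2$. That lemma gives
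\[
\Hom^{-1}(\nabla^\xi(\mu),\nabla^\xi(0))\cong\Hom^{-1}(\cO(\mu),\nabla^\xi(0))\ne0,
\]
so $\nabla^\xi(\mu)$ is not in the heart.
\end{proof}

The same argument excludes, in every characteristic, a root ray carrying two weights. It leaves open the case of a single weight $c\alpha$ with $c>1$, which occurs for Frobenius twists.

\begin{prop}\label{prop:ideal}
Let $G=\mathrm{GL}_5$ in characteristic $0$, with the standard inner product on $\bX=\Z^5$, and let $B$ be the lower triangular subgroup. Let $V$ be the ideal of $\mathrm{Lie}(B)$ spanned by the matrix units $E_{51},E_{52},E_{53}$. For some slope $\xi$, the object $\nabla^\xi(0)$ on $G\times^BV\subset T^*(G/B)$ is not in the heart.
\end{prop}

\begin{proof}
Let $P\supset B$ have blocks of sizes $3,1,1$, so that $V$ is an irreducible $P$-module. Put
\[
\mu=(1,1,1,-2,-1),\qquad x=(1,0,-1,\tfrac32,1).
\]
Then $\mu\succ0$ is a character of $P$, and $\mu+x=(2,1,0,-\frac12,0)$. We have $|x|^2=|\mu+x|^2=\frac{21}4$.

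The $P$-module $V^*\otimes\bk_{-\mu}$ has highest weight $(0,-1,-1,2,0)$. Adding $\rho=(2,1,0,-1,-2)$ gives a permutation of $\rho$ with two inversions. By Bott's theorem $H^2(P,V^*\otimes\bk_{-\mu})=\bk$, so $\Hom^2(\cO(\mu),\cO)\ne0$.

Call a weight $\nu$ \emph{relevant} if its coordinates sum to $0$ and the first three coordinates of $\nu+x$ are distinct. If $\nu$ is not relevant, then $\Hom^\bullet(\cO(\mu),\cO(\nu))=0$. Indeed, either the central characters differ or $\RInd_B^P\bk_\nu=0$.

Let $\nu$ be relevant, and suppose that $y=\nu+x$ satisfies $|y|^2\le\frac{21}4$. The coordinates of $y$ sum to $\frac52$, and $y_4^2\ge\frac14$. So the distinct integers $y_1,y_2,y_3$ have squares summing to $2$ or $5$. In the first case they are $1,0,-1$ in some order, which forces $(y_4,y_5)=(\frac32,1)$. In the second case $(y_4,y_5)=(\pm\frac12,0)$, which forces them to be $2,1,0$ in some order, with $y_4=-\frac12$. Thus $y$ is obtained from $x$ or $\mu+x$ by permuting the first three coordinates.

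Move the center from $-x$ to $-x+\varepsilon(1,0,-1,0,0)$, with $\varepsilon>0$ small. Then $0$ and $\mu$ remain equidistant from it, and all other relevant weights are strictly farther away. Perturb the center within the bisector of $0$ and $\mu$, to a point $\eta$ from which no third weight has the same distance. The set $\Sigma=\Sigma(\eta,0)$ contains no relevant weight. Hence
\[
H=\Hom^\bullet(\cO(\mu),\nabla_\Sigma(0))\cong\Hom^\bullet(\cO(\mu),\cO),
\]
and $H^2\ne0$. For $\xi=\eta+\varepsilon'\mu$ with $\varepsilon'>0$ small, we have $\nabla^\xi(\mu)=\nabla_\Sigma(\mu)$ and $\nabla^\xi(0)=\nabla_{\Sigma\cup\{\mu\}}(0)$. By Lemma~\ref{lem:local}(1), $\Hom^\bullet(\nabla_\Sigma(0),\nabla_\Sigma(\mu))=0$. Lemma~\ref{lem:local}(3) therefore gives $\Hom^{-1}(\nabla^\xi(0),\nabla^\xi(\mu))\cong(H^2)^*\ne0$.
\end{proof}

\begin{thebibliography}{AHR}

\bibitem[ACR]{ACR} P.~N. Achar, N.~Cooney and S.~Riche, \emph{The parabolic exotic t-structure}, \'Epijournal G\'eom. Alg\'ebrique \textbf{2} (2018), Art.~8.

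\bibitem[AH]{AH} P.~N. Achar and W.~Hardesty, \emph{Co-t-structures on derived categories of coherent sheaves and the cohomology of tilting modules}, arXiv:2012.06098.

\bibitem[AHR]{AHR} P.~N. Achar, W.~Hardesty and S.~Riche, \emph{Integral exotic sheaves and the modular Lusztig--Vogan bijection}, arXiv:1810.08897.

\bibitem[AR]{AR} P.~N. Achar and S.~Riche, \emph{Reductive groups, the loop Grassmannian, and the Springer resolution}, Invent. Math. \textbf{214} (2018), 289--436.

\bibitem[ARd]{ARd} P.~N. Achar and L.~Rider, \emph{The affine Grassmannian and the Springer resolution in positive characteristic}, Compos. Math. \textbf{152} (2016), 2627--2677.

\bibitem[Be1]{Be1} R.~Bezrukavnikov, \emph{Cohomology of tilting modules over quantum groups and t-structures on derived categories of coherent sheaves}, Invent. Math. \textbf{166} (2006), 327--357.

\bibitem[Be2]{Be2} R.~Bezrukavnikov, \emph{Noncommutative counterparts of the Springer resolution}, Proceedings of the International Congress of Mathematicians (Madrid, 2006), Vol.~II, 1119--1144.

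\bibitem[BL]{BL} R.~Bezrukavnikov and I.~Losev, \emph{Dimensions of modular irreducible representations of semisimple Lie algebras}, arXiv:2005.10030.

\bibitem[BM]{BM} R.~Bezrukavnikov and I.~Mirkovi\'c, \emph{Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution}, Ann. of Math. \textbf{178} (2013), 835--919.

\bibitem[BR]{BR} R.~Bezrukavnikov and S.~Riche, \emph{Affine braid group actions on derived categories of Springer resolutions}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012), 535--599.

\bibitem[HS]{HS} D.~Halpern-Leistner and S.~V. Sam, \emph{Combinatorial constructions of derived equivalences}, J. Amer. Math. Soc. \textbf{33} (2020), 735--773.

\bibitem[Ja]{Ja} J.~C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Ka]{Ka} S.~Kato, \emph{An exotic Deligne--Langlands correspondence for symplectic groups}, Duke Math. J. \textbf{148} (2009), 305--371.

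\bibitem[LP]{LP} C.~Lenart and A.~Postnikov, \emph{Affine Weyl groups in $K$-theory and representation theory}, Int. Math. Res. Not. (2007), Art.~rnm038.

\bibitem[MR]{MR} C.~Mautner and S.~Riche, \emph{On the exotic t-structure in positive characteristic}, Int. Math. Res. Not. (2016), 5727--5774.

\bibitem[SV]{SV} \v{S}.~\v{S}penko and M.~Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. \textbf{210} (2017), 3--67.

\bibitem[vdK]{vdK} W.~van der Kallen, \emph{Longest weight vectors and excellent filtrations}, Math. Z. \textbf{201} (1989), 19--31.

\end{thebibliography}

\end{document}
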